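\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cat}{\mathrm{CAT}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\apmd}{ap\,md}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp filling inequalities and nonpositive curvature]{Sharp filling inequalities in a single dimension characterize nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

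\begin{abstract}
Integral cycles in a $\Cat(0)$ space satisfy the same sharp isoperimetric inequality as cycles in Euclidean space. We prove a converse in every dimension. For any fixed $k\geq 1$, a proper geodesic space $X$ is $\Cat(0)$ if and only if the $k$-cycles in $X\times\R^{k+1}$ satisfy this inequality. For $k\geq 2$ the statement is false without a Euclidean factor. Earlier isoperimetric characterizations of $\Cat(0)$ spaces concerned curves and required the fillings to be discs. Here the topology of the fillings is unrestricted, and in the case of curves the Holmes-Thompson area may be used. The proof starts from an asymptotic formula for the Plateau-Douglas problem in $X\times \R^2$, which turns fillings of arbitrary genus into discs of controlled energy in $X$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
By Reshetnyak's majorization theorem, a closed curve of length $L$ in a $\Cat(0)$ space bounds a disc of area at most $L^2/4\pi$, \cite{Res68}. Lytchak and Wenger used their solution of Plateau's problem in metric spaces to show that this property characterizes $\Cat(0)$ spaces among proper geodesic spaces, \cite{LW17,LW18}. For smooth surfaces this goes back to Beckenbach and Rad\'o, \cite{BR33}. Properness was later removed by Stadler and Wenger, \cite{SW25}, see also \cite{IW26}.

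Since then, the theory of least area fillings has moved beyond discs. The Plateau-Douglas problem for surfaces of higher genus in proper metric spaces was solved by Fitzi and Wenger and by Creutz and Fitzi, \cite{FW21,CF20}. Very recently, Almgren's sharp inequality for integral cycles of any dimension, \cite{Alm86}, was extended from $\R^N$ to $\Cat(0)$ spaces by OpenAI in the proper case and by Lytchak in general, \cite{OAI26,Lyt26}. This contains the Cartan-Hadamard conjecture.

It is natural to ask whether these inequalities also detect nonpositive curvature. The method of \cite{LW18} compares triangles inside a minimal disc, and it breaks down once handles are allowed: a nonpositively curved surface of positive genus may well be bounded by a geodesic bigon. For cycles of dimension at least two it is not even clear that the inequality produces any discs. Our main result, Theorem~\ref{thm:main} below, gives a positive answer in every dimension, provided that the inequality is tested in the product of the space with a Euclidean space.

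\subsection{Main result}
Let $Y$ be a complete metric space. We use the integral currents of Ambrosio and Kirchheim, \cite{AK00}, and we measure an $m$-dimensional integral current $T$ with multiplicity $\theta$ by its \emph{Hausdorff mass} $\M(T)=\int\theta\,d\hm^m$. In Riemannian manifolds and in $\Cat(0)$ spaces this is the usual mass. For an integral cycle $\Sigma$ set
\[
\Fill(\Sigma):=\inf\{\M(T): T \text{ an integral current in $Y$ with } \partial T=\Sigma\}.
\]
Let $\omega_m$ be the volume of the unit ball in $\R^m$ and $\sigma_m=(m+1)\omega_{m+1}$ the volume of the unit sphere $S^m$. We say that $Y$ satisfies the \emph{sharp filling inequality in dimension $k$} if
\begin{equation}\label{eq:sharp}
\Fill(\Sigma)\leq \omega_{k+1}\left(\frac{\M(\Sigma)}{\sigma_k}\right)^{\frac{k+1}{k}}
\end{equation}
for every integral $k$-cycle $\Sigma$ in $Y$. Products always carry the $\ell^2$-metric. In the smooth setting our result reads as follows.

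\begin{thm}\label{thm:main0}
Let $X$ be a connected complete Riemannian manifold and $k\geq 1$. Then $X\times\R^{k+1}$ satisfies the sharp filling inequality in dimension $k$ if and only if $X$ is simply connected and has nonpositive sectional curvature.
\end{thm}

No regularity of $X$ is needed for this, not even a local isoperimetric inequality for discs.

\begin{thm}\label{thm:main}
For a proper geodesic metric space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a $\Cat(0)$ space.
\item[(ii)] For all $k,m\geq 1$, the space $X\times\R^m$ satisfies the sharp filling inequality in dimension $k$.
\item[(iii)] For some $k\geq 1$, the space $X\times \R^{k+1}$ satisfies the sharp filling inequality in dimension $k$.
\end{enumerate}
\end{thm}

That (i) implies (ii) is the theorem of \cite{OAI26,Lyt26}, see \cite[Theorem~1.1]{Lyt26}. Our contribution is that (iii) implies (i).

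The constant in \eqref{eq:sharp} cannot be increased, as normed planes close to the Euclidean one show. For $k\geq2$ the Euclidean factor cannot be omitted either. Indeed, $S^1\times\R^{k-1}$ contains no nonzero integral $k$-cycle and so satisfies \eqref{eq:sharp} trivially. We do not know whether the factor $\R^{k}$ would suffice, nor whether the factor can be dropped altogether when $k=1$.

Here is an outline of the proof. Equality holds in \eqref{eq:sharp} for round spheres in the Euclidean factor. We apply the inequality to graphs of maps into $X$ over very large round spheres. To second order, volume then turns into Dirichlet energy, and fillings turn into single valued Sobolev maps. For $k=1$ this already produces a disc of area at most $L^2/4\pi$, so that the characterization by discs applies.

For $k\geq2$ three further difficulties arise. First, $S^k$ is simply connected, so a loop in $X$ which has no Sobolev filling is invisible to such graphs. We exclude these loops by inserting a homological filling along a sphere of codimension two. Its cost reappears in the inequality with the factor $\frac{k-1}{k}<1$, and this forces the cost to stay bounded. Second, we have to exclude non-Euclidean tangent planes. After that, the inequality implies that harmonic discs in $X$ have subharmonic energy density. Third, the boundary of such a disc might be shorter than nearby interior curves. The same problem occurs in \cite{LW18}. We resolve it by testing with spheres that cross the boundary in a shallow cap.

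\subsection{The Plateau-Douglas problem for stretched curves}
Let $\gamma\colon S^1\to X$ be a continuous curve of finite length. For $R>0$ consider the Jordan curve
\[
\gamma_R\colon S^1\to X\times\R^2,\qquad \gamma_R(z):=(\gamma(z),Rz).
\]
Let $a_{\leq p}(\gamma_R)$ be the infimal area of compact orientable Sobolev surfaces of genus at most $p$ spanning $\gamma_R$, as in \cite{CF20}. Let $\Fill^{ht}$ be defined like $\Fill$, but with the Holmes-Thompson area. Finally, let $\DD(\gamma)\in[0,\infty]$ be the infimal Dirichlet energy of Sobolev discs in $X$ with trace $\gamma$, normalized as in Section~\ref{sec:sob}. The next result says that the influence of the genus disappears as $R\to\infty$.

\begin{thm}\label{thm:limit}
Let $X$ be a proper metric space and $\gamma$ as above. Then for every $p\geq 0$ each of the three quantities
\[
a_{\leq p}(\gamma_R)-\pi R^2,\qquad \Fill(\gamma_R)-\pi R^2,\qquad \Fill^{ht}(\gamma_R)-\pi R^2
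\]
converges to $\DD(\gamma)$ as $R\to\infty$.
\end{thm}

The passage from area to Dirichlet energy is the classical linearization of De Giorgi and Almgren. Our proof adapts the BV estimate for slices from \cite{JS02,AK00}, in the way it is used in \cite{DS14}. Theorem~\ref{thm:limit} gives the case $k=1$ of Theorem~\ref{thm:main} in a stronger form.

\begin{cor}\label{cor:ht}
A proper geodesic space $X$ is $\Cat(0)$ if and only if $\Fill^{ht}(c)\leq \ell(c)^2/4\pi$ for every closed Lipschitz curve $c$ in $X\times \R^2$.
\end{cor}

In dimension two, the Holmes-Thompson area is at most the Hausdorff area and at most the Ambrosio-Kirchheim mass, \cite[Theorem~3.13]{APT04}. So it suffices that $c$ bounds an orientable surface of some genus, or an integral current, of size at most $\ell(c)^2/4\pi$ in any of these three senses. Without the Euclidean factor Corollary~\ref{cor:ht} is false even for discs, since every normed plane satisfies the Euclidean isoperimetric inequality for the Holmes-Thompson area, see \cite{Tho96,LW18}.

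\subsection{Organization}
Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:curves} we prove Theorem~\ref{thm:limit} and Corollary~\ref{cor:ht}. In Section~\ref{sec:cycles} we assume \eqref{eq:sharp} for some $k\geq 2$ and show that all loops have Sobolev fillings and that all tangent planes are Euclidean. Section~\ref{sec:general} contains the sharp energy estimate and completes the proof of Theorems~\ref{thm:main} and~\ref{thm:main0}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We identify $\R^2$ with $\C$. The open ball and the sphere of radius $r$ around the origin are denoted by $B^m_r\subset\R^m$ and $S^m_r\subset\R^{m+1}$. We abbreviate $B_r:=B^2_r$ and $D:=B_1$. The symbol $\int^*$ stands for the upper integral. It is subadditive and satisfies Fatou's lemma.

\subsection{Seminorms}
For a seminorm $s$ on an $m$-dimensional Euclidean space let $\I(s)$ be the mean of $s^2$ over the unit sphere. The Hausdorff Jacobian $\J(s)$ is $\omega_m$ divided by the volume of $\{s\leq 1\}$. Equivalently, $1/\J(s)$ is the mean of $s^{-m}$ over the unit sphere. The Jacobian is monotone in $s$, and it does not change when one takes the $\ell^2$-sum of $s$ with a Euclidean space. For $m=2$ we have
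\begin{equation}\label{eq:JI}
\J(s)\leq \I(s)\qquad\text{and}\qquad \max_{S^1}s^2\leq 2\,\I(s).
\end{equation}
The first inequality compares a harmonic with an arithmetic mean. The second holds because $s\geq|l|$ for a linear form $l$ with the same maximum.

For $m=2$, the Holmes-Thompson Jacobian $\J^{ht}(s)$ is the area of the dual unit ball divided by $\pi$. It equals the mean of $s^2-(s')^2$ over $S^1$, where $s'$ is the angular derivative. It is monotone, satisfies $\J^{ht}\leq\J$ by the Blaschke-Santal\'o inequality, and agrees with $\J$ on seminorms induced by inner products. Since $|s'|\leq\max_{S^1}s$, the formula gives
\begin{equation}\label{eq:ht}
\J^{ht}\Big(\sqrt{|\cdot|^2+s^2}\Big)\geq 1+(1-\delta)\,\I(s)\qquad\text{if }\max_{S^1}s^2\leq\delta .
\end{equation}

\subsection{Metric space valued Sobolev maps}\label{sec:sob}
We refer to \cite{KS93,LW17} and \cite[Section~2]{CF20} for Sobolev maps, their traces and their approximate metric derivatives $\apmd u_z$. For $u\in W^{1,2}(\Omega,X)$ with $\Omega\subset\R^2$ set
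\[
\Area(u):=\int_\Omega \J(\apmd u_z)\,dz,\qquad E(u):=\int_\Omega \I(\apmd u_z)\,dz .
\]
The energy $E$ is conformally invariant, and $\Area(u)\leq E(u)$ by \eqref{eq:JI}. The number $\DD(\gamma)$ is the infimum of $E(u)$ over all $u\in W^{1,2}(D,X)$ with trace $\gamma$. For maps defined on other round circles it is defined by rescaling.

We use the following standard facts. Sobolev maps with matching traces can be glued, \cite[Theorem~1.12.3]{KS93}. Their restrictions to almost all circles around a given point are absolutely continuous. Up to a null set, the domain is a countable union of compact sets $K$ on which $u$ is Lipschitz, and for almost every $z_0\in K$
\begin{equation}\label{eq:md}
d(u(z),u(z'))=\apmd u_{z_0}(z-z')+o(|z-z_0|+|z'-z_0|),\qquad z,z'\in K,
\end{equation}
see \cite{Kir94,LW17}. If $(p_i)$ is dense in $X$, then membership in $W^{1,2}$ can be tested with the functions $d(p_i,u)$, and $\apmd u_z(\xi)=\sup_i|\partial_\xi d(p_i,u)(z)|$ almost everywhere.

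The following is the case $\kappa=0$ of \cite[Theorem~A]{SW25}, in the Sobolev formulation proved in \cite{IW26}. For proper spaces it goes back to \cite{LW18}.

\begin{thm}\label{thm:LW}
Let $X$ be a complete length space. If every Lipschitz curve $c\colon S^1\to X$ is the trace of some $u\in W^{1,2}(D,X)$ with $\Area(u)\leq\ell(c)^2/4\pi$, then $X$ is $\Cat(0)$.
\end{thm}

A Lipschitz curve is joined to its constant speed parametrization by a Lipschitz annulus of zero area. Thus, for geodesic $X$, the hypothesis of Theorem~\ref{thm:LW} holds as soon as
\begin{equation}\label{eq:goal}
\DD(\gamma)\leq\pi\lambda^2\quad\text{for every }\gamma\colon S^1\to X\text{ of constant speed }\lambda .
\end{equation}

\subsection{Currents}
Every integer rectifiable $m$-current in $Y$ has the form $T=\sum_i(\varphi_i)_\#\cur{K_i}$ with Lipschitz maps $\varphi_i$ defined on compact sets $K_i\subset\R^m$, \cite[Theorem~4.5]{AK00}. Multiplicities are accounted for by repeating charts. We combine the charts into a single map $\varphi\colon K\to Y$ on the disjoint union $K$, and call $\varphi$ a \emph{parametrization} of $T$. Then
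\[
\M(T)\leq\int_K\J(\md\varphi),
\]
with equality for a suitable parametrization, which we call \emph{exact}. For $m=2$, the Holmes-Thompson area of $T$ is $\int_K\J^{ht}(\md\varphi)$ with $\varphi$ exact. The Hausdorff mass is comparable to the mass of \cite{AK00} and is not increased by $1$-Lipschitz maps. The product of an integral current with a cube is defined chart by chart. It is an integral current and satisfies the usual boundary formula, see \cite{Wen05}. We use the slicing theory of \cite[Sections~5 and~9]{AK00}, and we identify rectifiable closed curves with the currents they induce.

\begin{lem}\label{lem:sobcur}
Let $M$ be a compact oriented surface and let $u\in W^{1,2}(M,Y)$ have a continuous trace $c$ of finite length. Then $u$ parametrizes an integral current $\cur{u}$ with $\partial\cur{u}=c$ and $\M(\cur{u})\leq\Area(u)$.
\end{lem}

\begin{proof}
The Lipschitz pieces of $u$ parametrize an integer rectifiable current with the stated mass bound. Let $f,g$ be Lipschitz functions on $Y$. The integral $\int_M d(f\circ u)\wedge d(g\circ u)$ depends only on the traces $f\circ c$ and $g\circ c$, and it does so continuously in $H^{1/2}$. These traces are continuous and of bounded variation. Mollifying them and applying Stokes' theorem, we see that the integral equals $\int (f\circ c)\,d(g\circ c)$.
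\end{proof}

Slicing along a Euclidean factor loses no constant.

\begin{lem}\label{lem:slice}
Let $T$ be an integral $m$-current in $Y\times\R^l$ with $l<m$, and let $T_y$ be its slice over $y\in\R^l$. Then $\int\M(T_y)\,dy\leq\M(T)$.
\end{lem}

\begin{proof}
Let $\varphi=(\psi,w)$ be an exact parametrization. The slices are parametrized by the level sets of $w$. By the coarea formula it suffices to show that $\J(\md\psi|_V)\,JDw\leq\J(\md\varphi)$ at points where $Dw$ has rank $l$ and $\md\psi$ is a norm on $V=\ker Dw$. Here $JDw$ is the coarea factor.

For $|y|<1$, the unit ball of $\md\varphi$ meets $Dw^{-1}(y)$ in a section, parallel to $V$, of the symmetric convex set $\{\md\psi\leq\sqrt{1-|y|^2}\}$. By the Brunn-Minkowski inequality the central section is the largest one. So this section has volume at most $(1-|y|^2)^{(m-l)/2}\omega_{m-l}/\J(\md\psi|_V)$. Integration over $y$ shows that the unit ball has volume at most $\omega_m/(JDw\cdot\J(\md\psi|_V))$.
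\end{proof}

\section{Proof for curves}\label{sec:curves}

\subsection{From currents to discs}
\begin{prop}\label{prop:compact}
Let $X$ be proper and $\gamma\colon S^1\to X$ continuous and of finite length. If
\[
A:=\liminf_{R\to\infty}\big(\Fill^{ht}(\gamma_R)-\pi R^2\big)<\infty,
\]
then there is $u\in W^{1,2}(D,X)$ with trace $\gamma$ and $E(u)\leq A$.
\end{prop}

\begin{proof}
Choose $R_j\to\infty$ and fillings $T_j$ of $\gamma_{R_j}$ with Holmes-Thompson area $\pi R_j^2+A_j$, where $A_j\to A$. In the first two steps we fix $j$ and drop it from the notation. Set $\varepsilon:=1/R\leq 1/2$ and write an exact parametrization of $T$ as $(\psi,Rw)\colon K\to X\times\R^2$.

\emph{Step 1: most of $T$ is a graph.} Put $s:=\md\psi$ and
\begin{gather*}
J:=\J^{ht}\Big(\sqrt{|Dw(\cdot)|^2+\varepsilon^2s^2}\Big),\qquad a:=|\det Dw|,\\
b:=\max\big\{|l\wedge d\langle w,\xi\rangle| : l\text{ linear},\ |l|\leq s,\ |\xi|=1\big\}.
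\end{gather*}
Then $\int_KJ=\pi+\varepsilon^2A_j$. Comparison with the seminorms $(|Dw|^2+\varepsilon^2l^2)^{1/2}$ gives $J^2\geq a^2+\varepsilon^2b^2$. Where $a>0$ we set $\tilde s:=s\circ Dw^{-1}$, so that $b=a\max_{S^1}\tilde s$.

Let $N(z)$ be the number of preimages of $z$ under $w$. The push-forward of $T$ to the plane is determined by its boundary. Hence the signed number of preimages is $1_D$ almost everywhere, and $N-1_D$ is even and nonnegative. By the area formula,
\begin{equation}\label{eq:excess}
\int_K(J-a)+\int_{\R^2}(N-1_D)=\varepsilon^2A_j .
\end{equation}

Let $G\subset K$ be the set where $a>0$, $b\leq\varepsilon^{-1/2}a$ and $N\circ w=1$. Where $b>\varepsilon^{-1/2}a$ we have
\[
J-a\geq\frac{\varepsilon^2b^2}{\varepsilon b+2a}\geq\frac{\varepsilon^{3/2}}{3}\,b .
\]
The integral of $a$ over $\{N\circ w\geq2\}$ is at most $2\int(N-1_D)$. Together with \eqref{eq:excess}, these two estimates give
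\begin{equation}\label{eq:bad}
\int_{K\setminus G}(a+b)\leq C\sqrt\varepsilon,
\end{equation}
with $C$ independent of $j$.

The map $w$ is injective on $G$. Up to a null set its image $D_j$ lies in $D$, and $|D\setminus D_j|\leq C\sqrt\varepsilon$. On $D_j$ define $v_j:=\psi\circ w^{-1}$ and $s_j:=\tilde s\circ w^{-1}$, and set $s_j:=0$ elsewhere. On $G$ we have $\max(\varepsilon\tilde s)^2\leq\varepsilon$. Thus \eqref{eq:ht} and \eqref{eq:excess} yield
\begin{equation}\label{eq:good}
(1-\varepsilon)\int_D\I(s_j)\leq A_j .
\end{equation}

\emph{Step 2: a BV estimate.} For a bounded $1$-Lipschitz function $g$ on $X$ let
\[
U_j^g(z):=\sum_{w(q)=z}\operatorname{sgn}(\det Dw(q))\,g(\psi(q)).
\]
By \eqref{eq:bad}, the difference $U_j^g-1_{D_j}\,g\circ v_j$ tends to zero in $L^1(\R^2)$. Let $\phi\in C_c^\infty(\R^2)$ and $\xi\in S^1$. Testing the identity $\partial T=\gamma_R$ gives
\[
\int_{\R^2}U_j^g\,\partial_\xi\phi+\int_K(\phi\circ w)\,d(g\circ\psi)\wedge d\langle w,i\xi\rangle=\int_{S^1}(g\circ\gamma)\,\phi\,\langle z,\xi\rangle\,d\hm^1 .
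\]
The wedge product is bounded by $a\,\tilde s(\xi)$ on $G$ and by $b$ elsewhere. Therefore
\begin{equation}\label{eq:BV}
\left|\int_{\R^2}U_j^g\,\partial_\xi\phi-\int_{S^1}(g\circ\gamma)\,\phi\,\langle z,\xi\rangle\,d\hm^1\right|\leq\int_D|\phi|\,s_j(\xi)+C\sqrt{\varepsilon}\,\|\phi\|_\infty .
\end{equation}

\emph{Step 3: the limit.} By \eqref{eq:JI} and \eqref{eq:good}, the maps $\xi\mapsto s_j(\xi)\in L^2(D)$ are uniformly bounded and uniformly Lipschitz. After passing to a subsequence, $s_j(\xi)$ converges weakly to some $h_\xi\in L^2(D)$ for every $\xi\in S^1$. The mean over $\xi$ of $\int_Dh_\xi^2$ is at most $A$.

Let $(p_i)$ be dense in $X$ and consider the countably many functions $g=\min\{d(p_i,\cdot),m\}$ with $i,m\in\mathbb N$. By \eqref{eq:BV}, each sequence $(U_j^g)$ is bounded in $BV(\R^2)$. Passing to a further subsequence, we may assume that almost every $z\in D$ lies in $D_j$ for all large $j$, and that for each of these $g$ the functions $g\circ v_j$ converge almost everywhere to some $U^g$. In the limit, \eqref{eq:BV} says that $U^g\in W^{1,2}(D)$, that $|\partial_\xi U^g|\leq h_\xi$, and that $U^g$ has trace $g\circ\gamma$.

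For $i=1$, the Poincar\'e inequality bounds $U^g$ in $L^2(D)$ independently of $m$. Hence the sequence $(v_j(z))$ is bounded for almost every $z$. Its distances to all the $p_i$ converge and $X$ is proper, so it converges to a point $u(z)$. Then $g\circ u=U^g$. Consequently $u\in W^{1,2}(D,X)$, its trace is $\gamma$, and $\apmd u(\xi)\leq h_\xi$ almost everywhere for each $\xi$. Thus $E(u)\leq A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit} and Corollary~\ref{cor:ht}}
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
If $u\in W^{1,2}(D,X)$ has trace $\gamma$, then the disc $z\mapsto(u(z),Rz)$ spans $\gamma_R$. By \eqref{eq:JI} its area is at most $\pi R^2+E(u)$. Using Lemma~\ref{lem:sobcur} we obtain
\[
\Fill^{ht}(\gamma_R)\leq\Fill(\gamma_R)\leq a_{\leq p}(\gamma_R)\leq\pi R^2+\DD(\gamma).
\]
Proposition~\ref{prop:compact} gives the matching lower bound.
\end{proof}

Proposition~\ref{prop:compact} also shows that the infimum $\DD(\gamma)$ is attained whenever it is finite.

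\begin{proof}[Proof of Corollary~\ref{cor:ht}]
If $X$ is $\Cat(0)$ then so is $X\times\R^2$, and the inequality follows from Reshetnyak's majorization theorem. Conversely, let $\gamma$ have constant speed $\lambda$. Then $\ell(\gamma_R)^2/4\pi=\pi R^2+\pi\lambda^2$. Hence Theorem~\ref{thm:limit} gives \eqref{eq:goal}, and $X$ is $\Cat(0)$ by Theorem~\ref{thm:LW}.
\end{proof}

\section{From cycles to discs}\label{sec:cycles}
In this section and the next, $X$ is a proper geodesic space, $k\geq2$, $n:=k+1$, and $X\times\R^n$ satisfies the sharp filling inequality in dimension $k$. We write points of $\R^n$ as $(x,y)\in\R^2\times\R^{k-1}$ and denote the projection $(x,y)\mapsto x$ by $P$. Given a radius $r$ we set
\[
\rho(y):=\sqrt{r^2-|y|^2},\qquad h(x):=\sqrt{r^2-|x|^2}.
\]
The right hand side of \eqref{eq:sharp}, as a function of $\M(\Sigma)$, has value $\omega_nr^n$ and derivative $r/k$ at $\sigma_kr^k$.

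\subsection{Spinning a surface}
Let $Z$ be an integral $2$-current in $X\times\R^2$ with $\partial Z=c_{r_1}$ for some $r_1>0$ and some rectifiable closed curve $c$ in $X$. For almost every $\rho<r_1$,
\[
Z_\rho:=\partial\big(Z\res\{|x|<\rho\}\big)
\]
is an integral cycle. It projects to the circle of radius $\rho$, and so $\Fill(Z_\rho)\geq\pi\rho^2$.

\begin{lem}\label{lem:spin}
Let $\varphi=(\psi,w)\colon K\to X\times\R^2$ be a parametrization of $Z$. Then for almost every $r<r_1$
\[
\int^*_{B^{k-1}_r}\Fill(Z_{\rho(y)})\,dy\leq\omega_n\left(\frac{m(r)}{\sigma_k}\right)^{\frac nk},
\]
where $m(r)$ is the parametrized volume of the map
\[
\{|w|<r\}\times S^{k-2}\to X\times\R^n,\qquad (q,\zeta)\mapsto\big(\varphi(q),\,h(w(q))\,\zeta\big).
\]
Explicitly,
\begin{equation}\label{eq:mr}
m(r)=\sigma_{k-2}\int_{\{|w|<r\}}(h\circ w)^{k-2}\,\J\Big(\sqrt{(\md\varphi)^2+|d(h\circ w)|^2}\Big).
\end{equation}
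\end{lem}

\begin{proof}
Let $Q\subset\R^{k-1}$ be a cube containing $B^{k-1}_{r_1}$. For almost every $r<r_1$,
\[
\Sigma:=\partial\big((Z\times\cur{Q})\res\{|x|^2+|y|^2<r^2\}\big)
\]
is an integral $k$-cycle, namely a slice of $Z\times\cur{Q}$. It is parametrized by the level set $\{(q,y):|w(q)|^2+|y|^2=r^2\}$. As $k\geq2$, the part of this set with $y=0$ is $\hm^k$-negligible for almost every $r$. Hence $\M(\Sigma)\leq m(r)$.

Up to sign, slicing commutes with boundaries and restrictions. So for almost every $y\in B_r^{k-1}$ the slice of $\Sigma$ over $y$ is $\pm Z_{\rho(y)}$. If $\partial T=\Sigma$, then $\pm T_y$ fills $Z_{\rho(y)}$ for almost every such $y$. Now apply Lemma~\ref{lem:slice} and \eqref{eq:sharp}. Formula \eqref{eq:mr} holds because $\J$ is unchanged by Euclidean summands.
\end{proof}

\subsection{Existence of Sobolev fillings}
We begin with homological fillings. The iteration in the proof is the usual one, compare \cite{Wen05}.

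\begin{lem}\label{lem:homol}
Every integral $1$-cycle in $X$ bounds an integral current in $X$.
\end{lem}

\begin{proof}
Let $\Gamma$ be such a cycle, of mass $L>0$, and let $t>0$. Constants $C$ depend only on $k$. The $k$-cycle $\Gamma\times\partial\cur{[-t,t]^k}$ has mass at most $CLt^{k-1}$. By \eqref{eq:sharp} and projection, it has a filling in $X\times\R^k$ of mass at most $C(Lt^{k-1})^{(k+1)/k}$. Slicing along $k-1$ of the coordinates, we find an integral $2$-current $T$ in $X\times\R$ with
\[
\partial T=\Gamma\times\{t\}-\Gamma\times\{-t\},\qquad \M(T)\leq CL^{1+1/k}\,t^{1-1/k}.
\]
Some slice of $T$ over a point $t'\in(-t,t)$ has mass at most $CL(L/t)^{1/k}$. Take $t$ to be a large fixed multiple of $L$, and project the part of $T$ above $t'$ to $X$. This gives $\Gamma=\partial S+\Gamma'$ with $\M(S)\leq CL^2$ and $\M(\Gamma')\leq L/2$. We repeat the argument with $\Gamma'$ and so on. The resulting series converges in mass to a filling of $\Gamma$.
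\end{proof}

\begin{prop}\label{prop:finite}
If $\gamma\colon S^1\to X$ has constant speed $\lambda$, then $\DD(\gamma)<\infty$.
\end{prop}

\begin{proof}
Assume $\lambda>0$ and set $e(\rho):=\Fill(\gamma_\rho)-\pi\rho^2\geq0$. This number is finite by Lemma~\ref{lem:homol}, since $\gamma_\rho$ is Lipschitz homotopic to $\gamma\times\{0\}$. The graph of $x\mapsto\gamma(x/|x|)$ has area element $(1+\lambda^2/|x|^2)^{1/2}$. Adding annuli of this graph to fillings, we see that
\begin{equation}\label{eq:log}
e(\rho')\leq e(\rho)+\pi\lambda^2\log(\rho'/\rho)\qquad\text{for }\rho\leq\rho' .
\end{equation}
By Theorem~\ref{thm:limit} it suffices to show that $e$ is bounded along some sequence tending to infinity.

Fix a small $\eta\in(0,1/2)$, to be chosen in terms of $k$. Constants $C$ may depend on $k$ and $\eta$. Let $\rho_0$ be large, and choose a filling $Z^0$ of $\gamma_{\rho_0}$ with
\[
\M(Z^0)\leq\pi\rho_0^2+e(\rho_0)+\lambda^2 .
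\]
After applying the nearest point projection in the plane, we may assume that $Z^0$ is supported in $\{|x|\leq\rho_0\}$. Let $Z$ be the sum of $Z^0$ and the above graph over $\rho_0\leq|x|\leq2\rho_0/\eta$. We parametrize $Z^0$ exactly and choose $r\in(\rho_0/\eta,2\rho_0/\eta)$ for which Lemma~\ref{lem:spin} holds.

We estimate $m(r)$. Let $H=H(x)$ be the positive symmetric matrix with $|H\xi|^2=|\xi|^2+|dh_x(\xi)|^2$. Its eigenvalues are $1$ and $\beta:=r/h(x)$. The volume element of $S^k_r$, pushed forward to the plane, is $\sigma_{k-2}h^{k-2}\beta\,dx$. At a point of the parametrization of $Z^0$ write $J:=\J(\md\varphi)$ and $a:=|\det Dw|$, and let $J'$ be the Jacobian in \eqref{eq:mr}. Clearly $J'\leq\beta^2J$. We claim that
\begin{equation}\label{eq:tilt}
J'-\beta a\leq\beta^3(J-a).
\end{equation}
This is immediate if $a=0$. Otherwise we may change coordinates so that $Dw$ is the identity. With $s=\md\psi$ and means taken over $\xi\in S^1$,
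\[
\frac1\beta-\frac1{J'}=\operatorname{mean}\frac{s^2}{|H\xi|^2(|H\xi|^2+s^2)}\leq\operatorname{mean}\frac{s^2}{1+s^2}=1-\frac1J .
\]
Multiplying by $\beta J'$ gives \eqref{eq:tilt}.

Let $N\geq1$ be the number of preimages under $w$ of points in $B_{\rho_0}$. As in \eqref{eq:excess}, $\int(J-a)+\int(N-1)=\M(Z^0)-\pi\rho_0^2$. Moreover $\beta\leq(1-\eta^2)^{-1/2}$ on $B_{\rho_0}$. On the annulus, $h$ depends only on the radius and $\gamma(x/|x|)$ only on the angle. So there the Jacobian in \eqref{eq:mr} equals $\beta(1+\lambda^2/|x|^2)^{1/2}$. Altogether,
\[
m(r)\leq\sigma_kr^k+\sigma_{k-2}\,r^{k-2}\big((1-\eta^2)^{-3/2}e(\rho_0)+C\lambda^2\big).
\]
By \eqref{eq:log} we have $e(\rho_0)=o(r^2)$ as $\rho_0\to\infty$. We insert the last bound into Lemma~\ref{lem:spin} and subtract $\int\pi\rho(y)^2\,dy=\omega_nr^n$. Since $\sigma_{k-2}=(k-1)\omega_{k-1}$, this gives for large $\rho_0$
\begin{multline*}
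\int^*_{B^{k-1}_r}\big(\Fill(Z_{\rho(y)})-\pi\rho(y)^2\big)\,dy\\
\leq(1+\eta)\,\frac{k-1}{k}\,\omega_{k-1}r^{k-1}\big((1-\eta^2)^{-3/2}e(\rho_0)+C\lambda^2\big).
\end{multline*}
The integrand is nonnegative. For $|y|<r\sqrt{1-\eta^2}$ we have $\rho(y)>\rho_0$, so the integrand equals $e(\rho(y))$. By \eqref{eq:log} this is at least $e(r)-C\lambda^2$. We conclude that
\[
e(r)\leq\vartheta\,e(\rho_0)+C\lambda^2,\qquad\vartheta:=\frac{k-1}{k}\,(1+\eta)(1-\eta^2)^{-(k+2)/2}.
\]
Choose $\eta$ so small that $\vartheta<1$. Replacing $\rho_0$ by $r\geq2\rho_0$ and iterating, we obtain the desired sequence.
\end{proof}

\subsection{The linearized inequality}
Let $v\in W^{1,2}(B_{r_1},X)$ and $r<r_1$. For $p\in S^k_r$ consider the seminorm on $T_pS^k_r$ given by
\[
s^v_p(\xi):=\apmd v_{Pp}(P\xi).
\]

\begin{prop}\label{prop:lin}
For almost every $r<r_1$,
\begin{equation}\label{eq:lin}
\int^*_{B^{k-1}_r}\DD\big(v|_{\partial B_{\rho(y)}}\big)\,dy\leq\frac r2\int_{S^k_r}\I(s_p^v)\,d\hm^k(p).
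\end{equation}
\end{prop}

\begin{proof}
We may assume that $v|_{\partial B_{r_1}}$ is absolutely continuous. For $R\in\mathbb N$ let $Z^R$ be the integral current parametrized by $x\mapsto(v(x),Rx)$. For almost every $\rho$, Lemma~\ref{lem:sobcur} shows that $Z^R_{R\rho}$ is the stretched curve $c_{R\rho}$ associated with $c(z)=v(\rho z)$. Let $\mu(x):=\max_{S^1}\apmd v_x$. For almost every $r$ the function $(\mu\circ P)^2$ is integrable over $S^k_r$, and Lemma~\ref{lem:spin} applies to all the $Z^R$ with radius $Rr$. Here
\[
m(Rr)=R^k\int_{S^k_r}\J\Big(\sqrt{|\cdot|^2+R^{-2}(s^v_p)^2}\Big)\,d\hm^k(p).
\]
The integrand is $1+\frac k2R^{-2}\,\I(s_p^v)+o(R^{-2})$ at each point. Since $P$ has rank two, comparison with the quadratic form $|\xi|^2+R^{-2}\mu^2|P\xi|^2$ shows that the integrand lies between $1$ and $1+R^{-2}\mu^2$. By dominated convergence,
\[
R^{-k}m(Rr)=\sigma_kr^k+\frac{k}{2R^2}\int_{S^k_r}\I(s_p^v)\,d\hm^k(p)+o(R^{-2}).
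\]
We substitute this into Lemma~\ref{lem:spin}, rescale $y$, and subtract the Euclidean term. The result is
\[
\int^*_{B^{k-1}_r}\big(\Fill(Z^R_{R\rho(y)})-\pi R^2\rho(y)^2\big)\,dy\leq\frac r2\int_{S^k_r}\I(s_p^v)\,d\hm^k(p)+o(1).
\]
Now \eqref{eq:lin} follows from Theorem~\ref{thm:limit} and Fatou's lemma.
\end{proof}

\subsection{Tangent planes are Euclidean}
The next proposition establishes the property called (ET) in \cite{LW17}. We need an elementary lower bound for $\DD$. Let $u\in W^{1,2}(D,X)$ have continuous trace $c$. Along almost every chord $[a,b]$ of $D$, the squared directional metric derivative of $u$ has integral at least $d(c(a),c(b))^2/|a-b|$. The kinematic measure on oriented chords is $\frac14|a-b|\,da\,db$. Averaging over the directions therefore gives
\begin{equation}\label{eq:chord}
\DD(c)\geq\frac1{8\pi}\int_{S^1}\int_{S^1}d(c(a),c(b))^2\,da\,db .
\end{equation}

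\begin{prop}\label{prop:ET}
Let $\Omega\subset\R^2$ be open and $v\in W^{1,2}(\Omega,X)$. Then $(\apmd v_z)^2$ is a quadratic form for almost every $z\in\Omega$.
\end{prop}

\begin{proof}
Let $z_0$ be a Lebesgue point of $z\mapsto(\apmd v_z)^2\in C(S^1)$ and a density point of a set $K$ on which \eqref{eq:md} holds. Put $F:=(\apmd v_{z_0})^2$. Fix an even integer $m\geq4$. For small $t\in\C$, the map $\Phi_t(x):=x+tx^{m+1}$ is a diffeomorphism near $\bar D$.

For small $\delta>0$, apply \eqref{eq:lin} to $x\mapsto v(z_0+\delta\Phi_t(x))$ and bound the left hand side from below by \eqref{eq:chord}. Then integrate over $r\in(0,1)$, divide by $\delta^2$ and let $\delta\to0$. The right hand side converges by the Lebesgue point property. On the left we use \eqref{eq:md} and Fatou's lemma for convergence in measure. We obtain $\Lambda_1(t)\leq\Lambda_2(t)$, where
\begin{align*}
\Lambda_1(t)&:=\frac1{8\pi}\int_0^1\!\int_{B^{k-1}_r}\int_{S^1}\int_{S^1}F\big(\Phi_t(\rho(y)a)-\Phi_t(\rho(y)b)\big)\,da\,db\,dy\,dr,\\
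\Lambda_2(t)&:=\int_0^1\frac{\sigma_kr^{n}}2\;\mathbb E\Big[F\big((1+(m+1)\,t\,r^m(Pp)^m)\,P\xi\big)\Big]\,dr .
\end{align*}
Here $\mathbb E$ is the mean over orthonormal pairs $(p,\xi)$ in $\R^n$, and products are taken in $\C$.

For $t=0$, both expressions equal $\int_0^1\omega_nr^n\,dr$ times the mean of $F$ over $S^1$. The function $F$ is convex, hence differentiable outside countably many rays. So $\Lambda_1$ and $\Lambda_2$ may be differentiated under the integral sign at $t=0$, and their derivatives must agree.

To differentiate $\Lambda_1$, write $a=\zeta e^{i\alpha}$ and $b=\zeta e^{-i\alpha}$ with $\zeta\in S^1$ and $\alpha\in(0,\pi)$. Then
\[
a-b=2i\zeta\sin\alpha,\qquad a^{m+1}-b^{m+1}=2i\zeta^{m+1}\sin((m+1)\alpha).
\]
As $DF$ is homogeneous of degree one, the derivative of $\Lambda_1$ contains the factor $\int_0^\pi\sin\alpha\,\sin((m+1)\alpha)\,d\alpha$. Hence it vanishes.

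To differentiate $\Lambda_2$, first fix $\xi$. Then $p$ is uniformly distributed on the unit sphere of $\xi^\perp$. For $\chi$ in the complexification of $\xi^\perp$, the mean of $(p\cdot\chi)^m$ is $c\,(\chi\cdot\chi)^{m/2}$ with a constant $c>0$, where the dot is the complex bilinear product. The projection $\chi$ of $e_1+ie_2$ satisfies $p\cdot\chi=Pp$ and $\chi\cdot\chi=-(P\xi)^2$. So the mean of $(Pp)^m$ is $(-1)^{m/2}c\,(P\xi)^m$. Write $f(\alpha):=F(e^{i\alpha})$. The derivative of $\Lambda_2$ in direction $t$ is then a nonzero multiple of
\begin{align*}
\int_0^{2\pi}DF_{e^{i\alpha}}\big(te^{i(m+1)\alpha}\big)\,d\alpha
&=\int_0^{2\pi}\big(2f\operatorname{Re}(te^{im\alpha})+f'\operatorname{Im}(te^{im\alpha})\big)\,d\alpha\\
&=(2-m)\int_0^{2\pi}f\operatorname{Re}(te^{im\alpha})\,d\alpha .
\end{align*}
Thus the Fourier coefficients of $f$ of all even orders $m\geq4$ vanish. Those of odd order vanish because $F$ is even. Hence $F$ is a quadratic form.
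\end{proof}

We write $Q_x$ for the quadratic form $(\apmd v_x)^2$. With this notation $E(v)=\frac12\int\tr Q$, and \eqref{eq:lin} becomes
\begin{equation}\label{eq:linQ}
\int^*_{B^{k-1}_r}\DD\big(v|_{\partial B_{\rho(y)}}\big)\,dy\leq\frac r{2k}\int_{S^k_r}\Big(\tr Q_x-\frac{Q_x(x)}{r^2}\Big)\,d\hm^k(x,y).
\end{equation}

\section{General case}\label{sec:general}
We keep the assumptions of Section~\ref{sec:cycles}. Fix $\gamma\colon S^1\to X$ of constant speed $\lambda$. By Propositions~\ref{prop:finite} and~\ref{prop:compact}, there is $u\in W^{1,2}(D,X)$ with trace $\gamma$ and $E(u)=\DD(\gamma)$. Let $Q=(\apmd u)^2$ and $q:=\tr Q$, and let $\bar q(\rho)$ be the mean of $q$ over $\partial B_\rho$. Our aim is to show that $\bar q\leq2\lambda^2$.

\subsection{The interior estimate}
The map $u$ is stationary under compactly supported variations of the domain. By the usual computation and Weyl's lemma, its Hopf differential $Q_{11}-Q_{22}-2iQ_{12}$ is holomorphic. Cauchy's theorem then gives, for every $z\in D$ and almost every $\rho<1-|z|$,
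\begin{equation}\label{eq:hopf}
\int_{|x|=\rho}Q_{z+x}(x)\,d\hm^1(x)=\frac{\rho^2}2\int_{|x|=\rho}q(z+x)\,d\hm^1(x).
\end{equation}

\begin{lem}\label{lem:subh}
The function $q$ is subharmonic in the sense of distributions. In particular, $\bar q$ is nondecreasing after a change on a null set.
\end{lem}

\begin{proof}
The restriction of $u$ to a subdisc minimizes the energy for its own trace. Hence, applied to $v=u(z+\cdot)$, the left hand side of \eqref{eq:linQ} is $\frac12\int_{B^n_r}q(z+x)\,dx\,dy$. Using \eqref{eq:hopf} on the right hand side, we find for almost every $r<1-|z|$ that
\[
\int q(z+rx)\,d\nu(x)\geq0,\qquad\nu:=P_\#\Big(\tfrac1k\big(1-\tfrac12|x|^2\big)\,\hm^k\res S^k-\hm^n\res B^n_1\Big).
\]
The signed measure $\nu$ is rotationally symmetric. The means of $|x|^2$ and $|x|^4$ over $S^k$ are $\frac2n$ and $\frac8{n(n+2)}$. Therefore
\[
\int d\nu=0,\qquad\int|x|^2\,d\nu=\frac{2\sigma_k}{n+2}\Big(\frac1k-\frac1n\Big)>0 .
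\]
The inequality passes to mollifications of $q$. Taylor expansion as $r\to0$ shows that these have nonnegative Laplacian.
\end{proof}

\subsection{The boundary estimate}
We pass to cylindrical coordinates and extend $u$ beyond the boundary. Define $V\colon\R^2\to X$ by
\[
V(x_1,x_2):=\begin{cases}u(e^{ix_1-x_2})&\text{if }x_2>0,\\ \gamma(e^{ix_1})&\text{if }x_2\leq0.\end{cases}
\]
This map is locally in $W^{1,2}$ and $2\pi$-periodic in $x_1$. Let $\bar Q(x_2)$ be the mean of $(\apmd V)^2$ over one period in $x_1$, and put $\tau:=\bar Q_{11}$. Then $\tau$ is locally integrable, and $\tau=\lambda^2$ on $(-\infty,0)$. By \eqref{eq:hopf},
\begin{equation}\label{eq:tau}
\tau(x_2)=\tfrac12\,e^{-2x_2}\,\bar q(e^{-x_2})\qquad\text{for }x_2>0 .
\end{equation}
So $\tau$ is nonincreasing on $(0,\infty)$ by Lemma~\ref{lem:subh}. For $t\in[-1,1]$ set
\[
W(t):=-\frac tk(1-t^2)^{k/2},\qquad\text{so that}\qquad W'(t)=(1-t^2)^{\frac{k-2}2}\Big(t^2-\frac{1-t^2}k\Big).
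\]
From now on constants $C$ depend only on $k$.

\begin{lem}\label{lem:cap}
For all $r\in(0,\pi]$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:cap}
\int_{-1}^1\tau\big(r(t+1-\delta)\big)\,W'(t)\,dt\geq-C\lambda^2\delta^{\frac{k+1}2}.
\end{equation}
\end{lem}

\begin{proof}
Put $b:=(1-\delta)r$ and $N:=\lfloor\pi/r\rfloor\geq\pi/2r$. For $a\in\R$ and $\rho<r$, let $B^1,\dots,B^N$ be the discs of radius $\rho$ with centers $(a+2\pi j/N,b)$. They are disjoint in the cylinder $(\R/2\pi\mathbb Z)\times\R$.

For $d>(\rho-b)_+$, these discs lie in the half-cylinder $\{x_2>-d\}$, which is conformally a punctured disc. On this half-cylinder $V$ has trace $\gamma$ and energy $E(u)+\pi\lambda^2d$. If we replace $V$ on the discs $B^j$ by other maps with the same traces, the energy remains at least $\DD(\gamma)=E(u)$. Hence
\[
\sum_{j=1}^N\DD(V|_{\partial B^j})\geq\sum_{j=1}^NE(V|_{B^j})-\pi\lambda^2(\rho-b)_+ .
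\]
We set $\rho=\rho(y)$, integrate over $y\in B^{k-1}_r$, and apply \eqref{eq:linQ} at each of the $N$ centers. Then we average over $a$. For fixed $b$ and almost every $r$ we obtain
\begin{multline}\label{eq:avg}
\frac r{2k}\int_{S^k_r}\Big(\tr\bar Q-\frac{\bar Q(x)}{r^2}\Big)\,d\hm^k-\frac12\int_{B^n_r}\tr\bar Q\,dx\,dy\\
\geq-\frac{\pi\lambda^2}N\int_{B^{k-1}_r}(\rho(y)-b)_+\,dy ,
\end{multline}
where the form $\bar Q$ is taken at height $b+x_2$.

On the right, the integrand is at most $\delta r$ and vanishes unless $|y|^2\leq2\delta r^2$. So the right hand side is at least $-C\lambda^2r^n\delta^{(k+1)/2}$.

On the left, substitute $x_2=rt$. The marginals of the sphere and of the ball are
\[
k\omega_kr^k(1-t^2)^{\frac{k-2}2}\,dt\qquad\text{and}\qquad\omega_kr^n(1-t^2)^{\frac k2}\,dt .
\]
On the sphere, the mean of $x_1^2/r^2$ for given $t$ is $(1-t^2)/k$. The term with $\bar Q_{12}$ is odd in $x_1$ and integrates to zero. The two terms with $\bar Q_{22}$ cancel. Thus the left hand side of \eqref{eq:avg} equals
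\[
\frac{\omega_kr^n}2\int_{-1}^1\tau(b+rt)\,W'(t)\,dt .
\]
Since $W'$ is bounded and $\tau$ is locally integrable, this expression is continuous in $r$. The inequality therefore extends to all $r$.
\end{proof}

\begin{prop}\label{prop:bdry}
We have $\tau\leq\lambda^2$ on $(0,\infty)$.
\end{prop}

\begin{proof}
Let $f:=\tau-\lambda^2$. This function vanishes on $(-\infty,0)$ and is nonincreasing on $(0,\infty)$. As $W(\pm1)=0$, inequality \eqref{eq:cap} also holds with $f$ in place of $\tau$.

First take $\delta=1$. On $(0,1)$ the function $W'$ has integral zero, and it changes sign from negative to positive at $t_0=(k+1)^{-1/2}$. Hence
\[
\int_0^1\big(f(rt)-f(rt_0)\big)\,W'(t)\,dt\geq-C\lambda^2,
\]
and the integrand is nonpositive. Keeping only the interval $(0,t_0/2)$ gives $f(rt_0/2)-f(rt_0)\leq C\lambda^2$. Iterating this estimate we obtain, for all small $r$,
\begin{equation}\label{eq:osc}
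|f(rs)-f(r)|\leq C\lambda^2(1+|\log s|)\qquad\text{for }0<s\leq2 .
\end{equation}

Now let $\delta<1$. The integral of $W'$ over $(\delta-1,1)$ is $-W(\delta-1)$. So \eqref{eq:cap} can be rewritten as
\begin{equation}\label{eq:last}
f(r)\,W(\delta-1)\leq C\lambda^2\delta^{\frac{k+1}2}+\int_{\delta-1}^1\big(f(r(t+1-\delta))-f(r)\big)\,W'(t)\,dt .
\end{equation}
Here $W(\delta-1)=\frac1k(1-\delta)(2\delta-\delta^2)^{k/2}>0$. Taking $\delta=1/2$ and using \eqref{eq:osc}, we see that the limit $f(0+)$ is finite. Thus, for each fixed $\delta$, the integral in \eqref{eq:last} tends to zero as $r\to0$. We conclude that
\[
f(0+)\,(1-\delta)\,\delta^{k/2}\leq C\lambda^2\delta^{\frac{k+1}2}\qquad\text{for all }\delta\in(0,1).
\]
Letting $\delta\to0$ yields $f(0+)\leq0$. The claim follows since $f$ is nonincreasing on $(0,\infty)$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
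If $X$ is $\Cat(0)$, then so is $X\times\R^m$. In such spaces the tangent norms of rectifiable sets are Euclidean, so the Hausdorff mass agrees with the Ambrosio-Kirchheim mass. Thus (i) implies (ii) by \cite[Theorem~1.1]{Lyt26}. Clearly (ii) implies (iii).

Assume (iii). If $k=1$, then $X$ is $\Cat(0)$ by Corollary~\ref{cor:ht}, because $\Fill^{ht}\leq\Fill$. Let $k\geq2$, and let $\gamma$ and $u$ be as in this section. By \eqref{eq:tau} and Proposition~\ref{prop:bdry} we have $\bar q(\rho)\leq2\lambda^2/\rho^2$. Since $\bar q$ is nondecreasing, it follows that $\bar q\leq2\lambda^2$ on $(0,1)$. Hence
\[
\DD(\gamma)=\frac12\int_Dq\leq\pi\lambda^2 .
\]
This is \eqref{eq:goal}, and so $X$ is $\Cat(0)$ by Theorem~\ref{thm:LW}.
\end{proof}

\subsection{The Riemannian case}
A connected complete Riemannian manifold is proper and geodesic. It is $\Cat(0)$ exactly when it is simply connected and has nonpositive sectional curvature. Hence Theorem~\ref{thm:main0} is a special case of Theorem~\ref{thm:main}.

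\end{document}
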